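\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spinc}{$\mathrm{Spin}^c$}

\begin{document}

\title{Reidemeister--Turaev torsion modulo one from a single knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57Q10, 57R15}
\keywords{Rational homology $3$--sphere, Reidemeister torsion,
\spinc--structure, quadratic function}

\begin{abstract}
A \spinc--structure on an oriented rational homology $3$--sphere $M$ refines
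the linking pairing to a quadratic function in two ways: through the
Reidemeister--Turaev torsion modulo $1$, and through a $4$--manifold bounded
by $M$. Nicolaescu, and Deloup and Massuyeau, showed that the results agree.

We give a short direct proof. We represent a homology class by a knot and the
\spinc--structure by a vector field tangent to that knot, and we find that
both functions are given by the same linking number. No surgery formula is
used.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Introduction}

A \spinc--structure $\sigma$ on a closed oriented $3$--manifold $M$ amounts to
a class of nonsingular vector fields \cite{TSpinc}, and such a class removes
the indeterminacy of the Abelian Reidemeister torsion \cite{TEuler}. The
resulting invariant $\tau(M,\sigma)$ is the Reidemeister--Turaev torsion. If
$M$ is a rational homology sphere, two quadratic functions over its linking
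pairing are attached to $\sigma$.
\begin{itemize}
\item[-] The function $q_{M,\sigma}$ records the differences, modulo $1$,
between the coefficients of $\tau(M,\sigma)$ \cite{TSpinc,TBook}.
\item[-] The function $\phi_{M,\sigma}$ comes from the intersection pairing of
a $4$--manifold over which $\sigma$ extends \cite{LW,DMQuad}.
\end{itemize}
Nicolaescu \cite{Nic} proved their equality by means of Seiberg--Witten
theory. Deloup and Massuyeau \cite{DM} gave a topological proof. They start
from Turaev's surgery formula for $q_{M,\sigma}$ on algebraically split links,
and translate between two combinatorial encodings of \spinc--structures,
charges and Chern vectors. They reach the general case through Ohtsuki's
stabilization by lens spaces and the behaviour of the torsion under connected
sum.

The proof below needs none of these steps. About the torsion, it uses only the
definition, in its Morse-theoretic form, and the symmetry of the Alexander
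polynomial of a knot exterior.

\subsection{Statement of the result}

Throughout, $M$ is an oriented rational homology $3$--sphere and
$H=H_1(M;\Z)$ is written multiplicatively. Linking numbers in $M$ are rational
and are denoted by $\lk$. Their reduction modulo $1$ is the linking pairing
$\lambda_M$. For a \spinc--structure $\sigma$ on $M$, write
\[
\tau(M,\sigma)=\sum_{h\in H}\tau_\sigma(h)\,h\ \in\Q[H],
\qquad
q_{M,\sigma}(h)=\tau_\sigma(1)-\tau_\sigma(h^{-1})\ \in\Q/\Z .
\]
The definitions of $\tau(M,\sigma)$ and $\phi_{M,\sigma}$ are recalled in
Section~\ref{sec:prelim}.

\begin{theorem*}[\cite{Nic,DM}]
The equality $q_{M,\sigma}=\phi_{M,\sigma}$ holds for every oriented rational
homology $3$--sphere $M$ and every \spinc--structure $\sigma$ on $M$.
\end{theorem*}

We do not assume that $q_{M,\sigma}$ is quadratic. Since $\phi_{M,\sigma}$
visibly is, we also recover an identity of Turaev which \cite{DM} takes as its
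starting point.

\begin{corollary*}[{\cite[Theorem 4.3.1]{TSpinc}}]
For all $h,k\in H$,
\[
\tau_\sigma(hk)-\tau_\sigma(h)-\tau_\sigma(k)+\tau_\sigma(1)
\equiv-\lambda_M(h,k)\pmod 1 .
\]
\end{corollary*}

Here is the plan. Given a knot $K$, we represent $\sigma$ by a vector field
tangent to $K$. Its Chern class on the exterior of $K$ is carried by a link
$C$, and we show that both functions take the value
\[
\tfrac12\bigl(\lk(K,C)+1\bigr)
\]
on the class of $K$. For $q_{M,\sigma}$, this comes from differentiating one
determinant. For $\phi_{M,\sigma}$, it comes from the congruence
$c_1\equiv w_2$ on a surface bounded by the knot.

Both evaluations have close precedents. Turaev expresses $q_{M,\sigma}$ on a
knot by a formula of this shape in \cite[Section X.4.3]{TBook} (see also
\cite{TFunction}), and Deloup and Massuyeau give a three-dimensional formula
for $\phi_{M,\sigma}$ in terms of vector fields in \cite{DMQuad}. Recovering
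the torsion of $M$ as a limit of torsions of a link exterior is a device used
in \cite{Nic,NN}. None of these results is invoked here. Our contribution is
to derive the two evaluations directly from one explicit vector field, so that
no translation between them is needed.

\section{Vector fields and knots}\label{sec:prelim}

This section fixes the definitions and constructs the vector field. Boundaries
are oriented with the outward normal first. In an Abelian covering, a loop of
class $g$ lifts to a path from a point $x$ to $gx$.

\subsection{The torsion}\label{subsec:torsion}

Let $Y$ be either $M$ or the exterior of a knot in $M$. An \emph{Euler
structure} on $Y$ is a nonsingular vector field $v$, pointing outwards along
$\partial Y$, up to homotopy away from a point. Orient the plane bundle
$v^\perp=TY/\R v$ so that $TY=\R v\oplus v^\perp$ as oriented bundles.

For $Y=M$, this splitting reduces the structure group to
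$U(1)\subset U(2)=\mathrm{Spin}^c(3)$. Euler structures are thereby identified
with \spinc--structures, and the determinant line bundle is $v^\perp$. For a
knot exterior, $v^\perp$ restricts to the tangent bundle of the torus
$\partial Y$. The \emph{Chern class} $c(\xi)\in H_1(Y)$ of $\xi=[v]$ is the
class of the zero locus of a generic section of $v^\perp$ that extends a
constant nonzero vector field on this torus \cite[Sections 1.2, 1.9]{TSurg}.

We use the Morse-theoretic description of Euler structures
(see \cite{TEuler}, \cite[Section 2]{HL} and \cite[Section 2.3]{Mas}). Take a
generic gradient-like field on $Y$, pointing outwards along $\partial Y$. Its
zeros of index $i$ are the centres of the $i$--cells of a cell complex onto
which $Y$ retracts. Match the zeros of even index with those of odd index by
disjoint arcs. Cancelling the zeros in balls around the arcs gives an Euler
structure $\xi$, and rerouting an arc along a loop changes $\xi$ by the class
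of that loop. Lifting the arcs to the maximal Abelian covering selects a lift
of each cell, and these are the lifts that compute the torsion of $\xi$.

The sign conventions are those of \cite[Section 2.1]{TSurg}. For a complex $A$
over a field, with bases $c_i$ of $A_i$ and $\eta_i$ of $H_i(A)$, put
\begin{equation}\label{eq:def}
\begin{gathered}
\check\tau(A)=(-1)^{\nu}\prod_i
\bigl[\,\partial\beta_{i+1},\eta_i,\beta_i\,/\,c_i\,\bigr]^{(-1)^{i+1}},\\
\nu=\sum_i\Bigl(\sum_{j\le i}\dim A_j\Bigr)\Bigl(\sum_{j\le i}\dim H_j(A)\Bigr).
\end{gathered}
\end{equation}
Here $\beta_i\subset A_i$ is any lift of a basis of $\partial A_i$, and the
bracket is the determinant of the change of basis. For a character
$\psi\colon H_1(Y)\to\C^*$, the lifted cells form a basis of the twisted
cellular complex $C^\psi_*(Y)$. One sets
\[
\tau^\psi(Y,\xi)=\operatorname{sign}\check\tau\bigl(C_*(Y;\R)\bigr)\cdot
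\check\tau\bigl(C_*^\psi(Y)\bigr)
\]
if $C_*^\psi(Y)$ is acyclic, and $\tau^\psi(Y,\xi)=0$ otherwise. The real
homology of $M$ has the basis $([\mathrm{pt}],[M])$; for a knot exterior, fix
any basis. The element $\tau(M,\sigma)\in\Q[H]$ is characterized by
$\chi(\tau(M,\sigma))=\tau^\chi(M,\sigma)$ for all characters $\chi$ of $H$.

The one theorem on torsions that we quote is duality
(\cite[Appendix B]{TEuler}; see also \cite{TBook,FKK}). For a knot exterior
$E$, an Euler structure $\xi$ on $E$ and a nontrivial character $\psi$ of
$H_1(E)$, it states that
\begin{equation}\label{eq:duality}
\tau^{\psi^{-1}}(E,\xi)=-\,\psi\bigl(c(\xi)\bigr)^{-1}\,\tau^{\psi}(E,\xi).
\end{equation}
We need it only for real positive $\psi$, where it expresses the symmetry of
the one-variable Alexander polynomial.

\subsection{The function $\phi_{M,\sigma}$}

Let $W$ be the trace of a surgery presentation of $M$, so that $\partial W=M$
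and $H_1(W)=0$. The intersection pairing of $W$ extends to a rational pairing
on $H_2(W,M)$, given by the inverse of the linking matrix. If $F,F'\subset W$
are transverse proper oriented surfaces with disjoint boundaries, capping them
off with rational $2$--chains gives
\begin{equation}\label{eq:cap}
[F]\cdot[F']=F\cdot F'-\lk(\partial F,\partial F'),
\end{equation}
where $F\cdot F'\in\Z$ counts intersection points.

Extend $\sigma$ to a \spinc--structure $\tilde\sigma$ on $W$, and let
$S\in H_2(W,M)$ be Poincar\'e dual to its Chern class. For $X\in H_2(W,M)$
with $\partial X=h$, one defines
\begin{equation}\label{eq:phi}
\phi_{M,\sigma}(h)=-\tfrac12\,(X\cdot X+X\cdot S)\ \in\Q/\Z .
\end{equation}
This is the definition of \cite[Section 2.4]{DM}, written without coordinates.
By \eqref{eq:cap}, $\phi_{M,\sigma}$ is quadratic over $\lambda_M$.

\subsection{A vector field tangent to a knot}\label{subsec:field}

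Fix $\sigma$, a class $h\in H$ and an oriented knot $K$ representing $h$. Let
$N=S^1\times D^2$ be a tubular neighbourhood of $K=S^1\times0$, with positive
coordinates $(\theta,r,\alpha)$, where $(r,\alpha)$ are polar coordinates on
$D^2$. Let $E$ be the exterior of $K$, let $G=H_1(E)$, and let $\mu\in G$ be
the class of the meridian $\partial D^2$. There are two homomorphisms
\[
p\colon G\to H,\qquad \ell=\lk(K,-)\colon G\to\Q .
\]
The first is induced by inclusion; it is onto, with kernel generated by $\mu$.
The second satisfies $\ell(\mu)=1$.

Choose a generic gradient-like field on $E$, pointing outwards, with one zero
of index $0$, $n$ zeros of index $1$, $n-1$ zeros of index $2$, and no others.
Extend it over $N$ by
\[
\sin\theta\;\partial_\theta-r\,\partial_r .
\]
This adds two zeros on $K$, of index $2$ at $\theta=0$ and of index $3$ at
$\theta=\pi$. Match them by the arc $0\le\theta\le\pi$ of $K$, and match the
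other zeros by arcs in $E$. Cancel the zeros to obtain a nonsingular field $v$
on $M$. As $p$ is onto, we can choose the arcs in $E$ so that $v$ represents
$\sigma$. Put $\xi=[v|_E]$.

In $N$, the cancellation is explicit: we take
\[
v=\rho\,\partial_\theta-r\,\partial_r ,
\]
where the function $\rho$ is negative on $K$ and equals $\sin\theta$ outside a
small ball around the arc. The rotation field $\partial_\alpha$ then defines a
section $w$ of $v^\perp$ over $N$ that vanishes only on $K$, and does so
transversally. Its oriented zero locus is $-K$, because $v$ runs along $-K$.
Extend $w$ generically over $E$. Its zero locus in $M$ is then $C\cup(-K)$,
where $C$ is a link in the interior of $E$. Since $w$ is constant on
$\partial E$, this link represents $c(\xi)$. We set
\[
a=\tfrac12\bigl(\lk(K,C)+1\bigr)\in\Q .
\]

\section{Proof of the Theorem}

We keep the notation of Section~\ref{subsec:field}. Since $\sigma$ and $h$ are
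arbitrary, the Theorem follows from the two claims below.

\begin{claim}\label{claim:q}
$q_{M,\sigma}(h)\equiv a \pmod 1$.
\end{claim}

\begin{proof}
Denote by $x$ the $0$--cell and by $b_2,\dots,b_n$ the $2$--cells of $E$. The
zeros in $N$ contribute a $2$--cell $b_1$, oriented like $D^2$, and a
$3$--cell $z$, oriented like $M$. The same letters denote the lifts selected
by the arcs. The lift of $z$ contains $(0,2\pi)\times D^2$, whose two ends lie
in $b_1$ and $hb_1$. Hence
\begin{equation}\label{eq:dz}
\partial z=(h-1)\,b_1+\text{a combination of }b_2,\dots,b_n .
\end{equation}

The attaching loop of $b_1$ is a meridian. In the maximal Abelian covering of
$E$, it lifts to a cellular $1$--chain $m$ with $\partial m=(\mu-1)x$. Using
the $n$ lifted $1$--cells as a basis, put
\[
\Delta=\det(m,\partial b_2,\dots,\partial b_n)=\sum_{g\in G}\Delta_g\,g\ \in\Z[G].
\]
The sum $\sum_g\Delta_g$ is the determinant of
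$\partial\colon C_2(M;\Z)\to C_1(M;\Z)$, which presents $H$. After reversing a
$1$--cell if necessary, it is therefore equal to $|H|$. We shall prove the
identity
\begin{equation}\label{eq:key}
\sum_{g\in G}\Delta_g\,\ell(g)\,p(g)
=(h-1)\,\tau(M,\sigma)+a\sum_{k\in H}k\qquad\text{in }\Q[H].
\end{equation}
It implies the claim. Indeed, the coefficient of $1$ on the left is an
integer, because $\ell$ is integral on $\ker p=\langle\mu\rangle$, and on the
right it is $\tau_\sigma(h^{-1})-\tau_\sigma(1)+a$.

Let $\psi$ be a nontrivial character of $G$. The map
$\partial\colon C_1^\psi(E)\to C_0^\psi(E)=\C$ is nonzero, so its kernel has
dimension $n-1$. This kernel contains $\partial b_2,\dots,\partial b_n$.
Consequently there is a number $D(\psi)$ such that
\begin{equation}\label{eq:D}
\det(y,\partial b_2,\dots,\partial b_n)=D(\psi)\,\partial y
\qquad\text{for all }y\in C_1^\psi(E).
\end{equation}
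It depends continuously on $\psi$, and it is nonzero exactly when
$\partial b_2,\dots,\partial b_n$ are independent, that is, when $C_*^\psi(E)$
is acyclic. By \eqref{eq:def}, $\tau^\psi(E,\xi)=\pm D(\psi)$, with a sign
independent of $\psi$.

For a character $\chi$ of $H$ and $t\in\R$, define a character of $G$ by
$\chi_t(g)=\chi(p(g))\,e^{t\ell(g)}$, and put $P_\chi(t)=\chi_t(\Delta)$.
Taking $y=m$ in \eqref{eq:D} gives
\begin{equation}\label{eq:P}
P_\chi(t)=(e^t-1)\,D(\chi_t)\qquad\text{for }(\chi,t)\neq(1,0).
\end{equation}
The value of $\chi$ on the left side of \eqref{eq:key} is $P_\chi'(0)$. It
remains to compute this derivative for each $\chi$.

\smallskip
\noindent\emph{The trivial character.} By \eqref{eq:duality} and
\eqref{eq:P}, we have $P_1(-t)=e^{-2at}P_1(t)$. Differentiating at $0$ gives
$P_1'(0)=aP_1(0)=a|H|$, as \eqref{eq:key} requires.

\smallskip
\noindent\emph{Nontrivial characters.} Here \eqref{eq:P} gives
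$P_\chi'(0)=D(\chi_0)$, so we must check that
\begin{equation}\label{eq:fill}
D(\chi_0)=(\chi(h)-1)\,\tau^\chi(M,\sigma).
\end{equation}
The complex $C_*^\chi(M)$ is $C_*^{\chi_0}(E)$ with the two generators $b_1$
and $z$ added. It has no third homology, so $\partial z\ne0$.

If $\chi(h)=1$, then \eqref{eq:dz} turns $\partial\partial z=0$ into a
nontrivial relation among $\partial b_2,\dots,\partial b_n$. Both sides of
\eqref{eq:fill} vanish.

If $\chi(h)\ne1$, then $(\partial z,b_2,\dots,b_n)$ is a basis of
$C_2^\chi(M)$. So $C_*^\chi(M)$ is acyclic exactly when $D(\chi_0)\neq0$, and
we may assume that this holds. For any $y$ with $\partial y\ne0$, formula
\eqref{eq:def} reads
\[
\check\tau\bigl(C_*^\chi(M)\bigr)
=\frac{\det(\partial b_2,\dots,\partial b_n,y)}{(\chi(h)-1)\,\partial y}
=(-1)^{n-1}\frac{D(\chi_0)}{\chi(h)-1}.
\]
For the real complex, it gives $\check\tau(C_*(M;\R))=(-1)^\nu|H|$, where
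\[
\nu=1+(1+n)+(1+2n)+2(2+2n)\equiv n-1\pmod 2.
\]
The two signs cancel. This proves \eqref{eq:fill}, and hence \eqref{eq:key}.
\end{proof}

\begin{claim}\label{claim:phi}
$\phi_{M,\sigma}(h)\equiv a\pmod 1$.
\end{claim}

\begin{proof}
Let $K'\subset\partial N$ be the parallel of $K$ given by $\alpha=0$. It
bounds a connected proper oriented surface $F\subset W$, which we take to be a
product near $M$. Let $F^+$ be a generic push-off of $F$ whose boundary is
$K'$ pushed radially into $N$. The determinant line bundle of $\tilde\sigma$
restricts to $v^\perp$ on $M$, so $w$ extends to a generic section of it. The
zero locus of this section is a surface $\Gamma$ with $[\Gamma]=S$ and
$\partial\Gamma=C\cup(-K)$. For $X=[F]$, formula \eqref{eq:cap} gives
\begin{align*}
X\cdot X+X\cdot S
&=F\cdot F^+-\lk(K',K)+F\cdot\Gamma-\lk(K',C)+\lk(K',K)\\
&=F\cdot F^++F\cdot\Gamma-\lk(K,C).
\end{align*}
In view of \eqref{eq:phi}, it suffices to show that
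$F\cdot F^++F\cdot\Gamma$ is odd.

Along $K'$, the section $w$ trivializes $v^\perp$, and hence the principal
bundle of $\tilde\sigma$. The induced trivialization of the determinant is
$w$, with relative Chern number $F\cdot\Gamma$ on $F$. The induced frame of
$TW$ is homotopic to
$(\mathbf n,-\partial_r,\partial_\alpha,-\partial_\theta)$, where $\mathbf n$
is the outward normal, because $v$ points into $N$ and $w=\partial_\alpha$.
After a constant rotation, this frame becomes
\[
(\mathbf n,\partial_\theta,\partial_r,\partial_\alpha).
\]
The first two vectors frame $TF$ along $\partial F$, with relative Euler
number $1-2\operatorname{genus}(F)$. The last two frame the normal bundle of
$F$, with relative Euler number $F\cdot F^+$.

Now close $F$ with an abstract disc, and use these trivializations to extend
the bundles over it. The congruence $c_1\equiv w_2$ for the resulting
\spinc--bundle reads
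\[
F\cdot\Gamma\equiv 1-2\operatorname{genus}(F)+F\cdot F^+\pmod 2 .
\]
This proves the claim, and with it the Theorem.
\end{proof}

\begin{example}
Let $M=\R P^3$ and let $K$ be a projective line. Then $E$ is a solid torus,
$G=\langle g\rangle$ and $\mu=g^2$. With $n=1$ and a suitable arc, we have
$\Delta=1+g$ and $c(\xi)=g^{-1}$, so that $a=\frac14$. The torsion is
$\frac18(1-h)$, which gives $q_{M,\sigma}(h)=\frac14$. Both sides of
\eqref{eq:key} are equal to $\frac12h$.
\end{example}

\end{document}
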